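# On the convexity of the effective potential for quantum expectations at any temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** If thermal equilibrium is described by a Gibbs weight on wave functions, quantum expectations become random variables. Jona-Lasinio and Presilla found that, at low temperature and to logarithmic accuracy, the expectations of position and momentum are distributed as for a classical particle in a single well, even when the true potential has two wells. In this note we prove that the absence of a barrier is exact, holds at every temperature and is not special to the position: the expectation of any bounded observable has a log-concave law. The proof reduces an arbitrary system to a two-level one. We also obtain the prefactor of the low temperature formula and a sharp bound on the probability of chiral states.

**Keywords:** Schrödinger–Gibbs ensemble, effective potential, log-concavity, localization

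## Introduction

Following a suggestion of Schrödinger [1], a quantum system in equilibrium can be described by a probability measure on its wave functions. The measure closest to the classical prescription,

$$
d\mu(\psi)=Z^{-1}e^{-\beta\langle\psi,H\psi\rangle}\,\delta(1-\|\psi\|^2)\prod d\psi , \tag{1}
$$

was proposed by Brody and Hughston [2] and by Jona-Lasinio [3]. It is called the Schrödinger–Gibbs (SG) ensemble and, in statistics, the complex Bingham distribution [4]. Under (1) every expectation $\langle A\rangle=\langle\psi,A\psi\rangle$ fluctuates.

Jona-Lasinio and Presilla [5], continuing [3], studied the joint density of $q=\langle\mathbf q\rangle$ and $p=\langle\mathbf p\rangle$ for $H=\mathbf p^2/2m+V(\mathbf q)$. A formal steepest descent for $\beta\to\infty$ gave, at the level of leading logarithms,

$$
P(q,p)\simeq e^{-\beta[p^2/2m+V_{\rm eff}(q)]},\qquad V_{\rm eff}(q)=\max_\lambda\,[E_0(\lambda)-\lambda q], \tag{2}
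$$

where $E_0(\lambda)$ is the lowest eigenvalue of $H+\lambda\mathbf q$. The barrier of a double well does not survive in $V_{\rm eff}$, because a Legendre transform is convex. This reason is lost at finite temperature, where the exact potential is the logarithm of a constrained partition function.

Later work on (1) has dealt with fluctuation relations [6] and with the non-extensivity of its thermodynamics [7]. Gaussian measures conditioned on the norm were constructed in [8, 9], and low temperature large deviations for a related nonlinear measure were proved in [10].

As for the shape of the law of $\langle A\rangle$, the known case is $[A,H]=0$. The populations of the common eigenstates then have an exponential density on a simplex, and log-concavity follows from Prékopa's theorem [11]. This includes $\beta=0$, where the law is a B-spline [12, 13]. Without commutativity the problem is governed by the inverse Laplace transform of $\det(s+uH+\lambda A)^{-\alpha}$ with $\alpha=1$. Wei [14] recently proved that such transforms are log-concave when $\alpha$ is at least $4096$ times the square of the number of variables. For $\alpha=1$ this joint log-concavity is false, as we shall see.

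We call a law on $\mathbb R$ *log-concave* if it is a point mass or has a density $e^{-U}$ with $U:\mathbb R\to(-\infty,+\infty]$ convex. This class is closed under convolution and weak limits [11, 15]. We set $\hbar=1$. In this paper we prove the following.

**(I)** *Let $H$ have finitely many levels, or be bounded below with trace class resolvent. For every bounded observable $A$ and every $\beta>0$, the law of $\langle A\rangle$ in the SG ensemble is log-concave.*

**(II)** *For a particle on the line, in a potential satisfying conditions (a) and (b) below, and for every $\beta>0$,*

$$
P(q,p)=\sqrt{\frac{\beta}{2\pi m}}\;e^{-\beta[p^2/2m+V_\beta(q)]}\qquad\text{with } V_\beta \text{ convex.} \tag{3}
$$

**(III)** *Under the same conditions, for each $q$ and $\beta\to\infty$,*

$$
e^{-\beta V_\beta(q)}=\sqrt\beta\;C(q)\,e^{-\beta[V_{\rm eff}(q)-E_0(0)]}\,(1+o(1)), \tag{4}
$$

*with $C(q)>0$ given by (21).*

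The conditions cover symmetric and biased quartic double wells. Convexity excludes any barrier and any second well. We do not prove strict convexity.

The main step is a reduction to two levels. Its model is the localization lemma of Lovász and Simonovits [16], in the extremal form of Fradelizi and Guédon [17], with Bloch spheres in place of segments. The differential operator we use is inspired by Eldan's stochastic localization [18] and by Klartag's use of a noise orthogonal to prescribed directions [19].

## Finite systems

We begin with two levels, where everything can be computed. The uniform measure on normalized states gives a Bloch vector $\mathbf n$ uniform on the unit sphere of $\mathbb R^3$. With a suitable choice of axes,

$$
\langle A\rangle=A_0+d\,n_3,\qquad \beta\langle H\rangle=\text{const}-h\,n_3-\theta\,n_1 .
$$

Integrating over the azimuth, we find that $z=n_3\in[-1,1]$ has density proportional to

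$$
e^{hz}I_0\!\left(\theta\sqrt{1-z^2}\right)=e^{hz}\prod_{l\ge1}\left[1+\frac{\theta^2(1-z^2)}{j_l^2}\right], \tag{5}
$$

where the $j_l$ are the positive zeros of the Bessel function $J_0$. Each factor in brackets is positive and concave, so (5) is log-concave. If $d=0$ the law of $\langle A\rangle$ is a point mass. Thus (I) holds for two levels.

We now pass to $n$ levels. For a nonzero subspace $L\subset\mathbb C^n$ and a Hermitian operator $K$ on $L$, put

$$
d\mu_{L,K}=Z(K)^{-1}e^{-\langle K\rangle}\,d\sigma_L ,
$$

where $\sigma_L$ is the uniform probability on the unit sphere of $L$. Let $\mathcal M$ be the set of all these measures. It contains (1). We are going to establish the following statement.

**Reduction to two levels.** *Let $f$ and $g$ be continuous real functions on the unit sphere of $\mathbb C^n$. If both have positive integral for some measure in $\mathcal M$, then both have positive integral for some $\mu_{L,K}$ with $\dim L\le2$.*

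*First, $\mathcal M$ is weakly compact.* Take a sequence in $\mathcal M$ and shift each $K$ so that its eigenvalues are $0=k_1\le\dots\le k_r$, with $r=\dim L$. Along a subsequence $r$ is constant, the orthonormal eigenvectors converge, $k_1,\dots,k_l$ have finite limits and the remaining eigenvalues diverge.

In the eigenbasis the phases of the components $\psi_i$ are independent and uniform. The populations $w_i=|\psi_i|^2$, $i\ge2$, have density proportional to $e^{-\sum k_iw_i}$ on the simplex $\sum_{i\ge2}w_i\le1$. Substitute $w_i=u_i/k_i$ for $i>l$ and apply dominated convergence. These $w_i$ tend to zero in probability, and the others converge in law to the corresponding exponential density on the smaller simplex. The limit is therefore an element of $\mathcal M$, carried by the span of the first $l$ limiting eigenvectors.

*Second, averages solve a differential equation in $K$.* Let $e_1,\dots,e_r$ be any orthonormal basis of $L$, and let $c_1,\dots,c_r$ be real numbers. Denote by $\{C_\alpha\}$ the family of Hermitian operators consisting of

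$$
C_0=\sum_i c_i\,e_ie_i^*
$$

and, for $i<j$,

$$
\frac{c_i-c_j}{2}\,(e_ie_j^*+e_je_i^*),\qquad \frac{c_i-c_j}{2\mathrm i}\,(e_ie_j^*-e_je_i^*).
$$

With $w_i=|\langle e_i,\psi\rangle|^2$ we have, on the unit sphere of $L$,

$$
\sum_\alpha\langle C_\alpha\rangle^2=\Big(\sum_ic_iw_i\Big)^2+\sum_{i<j}(c_i-c_j)^2w_iw_j=\Big(\sum_ic_i^2w_i\Big)\Big(\sum_jw_j\Big)=\langle C_0^2\rangle . \tag{6}
$$

Write $\partial_C$ for the derivative with respect to $K$ in the direction $C$, and put $\partial_\alpha=\partial_{C_\alpha}$. By (6), the operator $\sum_\alpha\partial_\alpha^2+\partial_{C_0^2}$ annihilates $\int u\,e^{-\langle K\rangle}d\sigma_L$ for every continuous function $u$. In particular it annihilates $Z(K)$. Dividing by $Z$, we see that every average $\int u\,d\mu_{L,K}$ is annihilated by

$$
\mathcal L=\sum_\alpha\partial_\alpha^2+\partial_{C_0^2}+2\sum_\alpha(\partial_\alpha\log Z)\,\partial_\alpha . \tag{7}
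$$

*Third, we apply the maximum principle.* For $\nu\in\mathcal M$ put

$$
a=\int f\,d\nu,\qquad b=\int g\,d\nu,\qquad \rho=\int\psi\psi^*\,d\nu .
$$

Note that $0<\operatorname{tr}\rho^2\le1$. Let $\delta>0$ be the value of $ab$ at the measure given by the hypothesis, and consider the continuous functional

$$
\Phi(\nu)=a_+b_++\delta\operatorname{tr}\rho^2 ,
$$

where $a_+=\max(a,0)$. It attains its maximum at some $\mu_{L,K}$. The maximum exceeds $\delta$, so $a>0$ and $b>0$ there. It remains to exclude $r=\dim L\ge3$.

Keep $L$ fixed and vary $K$. Near the maximizer $\Phi=ab+\delta\operatorname{tr}\rho^2$ is smooth, and at the maximizer $\partial_Ca=\operatorname{tr}(\Xi C)$ for some Hermitian $\Xi$. Choose for $e_i$ an eigenbasis of $\Xi$, with eigenvalues $\xi_i$. If $r\ge3$ there is a real vector $c\ne0$ with

$$
\sum_ic_i=0,\qquad \sum_ic_i\xi_i=0 .
$$

For this choice $C_0$ is not a multiple of the identity. Moreover $\partial_\alpha a=0$ for every $\alpha$, because all the $C_\alpha$ except $C_0$ are off-diagonal. Since $\mathcal L$ annihilates $a$, $b$ and the entries of $\rho$, at the maximizer we obtain

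$$
\mathcal L\Phi=2\sum_\alpha\partial_\alpha a\,\partial_\alpha b+2\delta\sum_\alpha\operatorname{tr}(\partial_\alpha\rho)^2\ \ge\ 2\delta\operatorname{tr}(\partial_{C_0}\rho)^2 . \tag{8}
$$

The last term is strictly positive, because $\operatorname{tr}(C_0\,\partial_{C_0}\rho)=-\operatorname{Var}\langle C_0\rangle<0$. At a maximum, however, the first derivatives vanish and $\partial_\alpha^2\Phi\le0$, so that $\mathcal L\Phi\le0$. This contradiction proves the reduction.

We can now deduce (I) for $n$ levels. Let $\omega$ be a centered Gaussian density on $\mathbb R$ and put

$$
u_\nu(y)=\int\omega(y-\langle A\rangle)\,d\nu .
$$

When $\nu$ is carried by at most two levels, $u_\nu$ is log-concave by (5). Suppose that for the measure (1) we had $u_\mu(y_1)u_\mu(y_2)>u_\mu(y_0)^2$, with $y_0=(y_1+y_2)/2$. Choose $\kappa$ with $u_\mu(y_0)/u_\mu(y_2)<\kappa<u_\mu(y_1)/u_\mu(y_0)$. Then

$$
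f=\omega(y_1-\langle A\rangle)-\kappa\,\omega(y_0-\langle A\rangle),\qquad g=\kappa\,\omega(y_2-\langle A\rangle)-\omega(y_0-\langle A\rangle)
$$

both have positive $\mu$-integral. The reduction gives a measure $\nu$ on at most two levels with

$$
u_\nu(y_1)>\kappa\,u_\nu(y_0),\qquad \kappa\,u_\nu(y_2)>u_\nu(y_0).
$$

Multiplying these inequalities contradicts the log-concavity of $u_\nu$. Hence the continuous function $\log u_\mu$ is midpoint concave, and therefore concave. Letting the variance of $\omega$ tend to zero, we conclude that the law of $\langle A\rangle$ is log-concave.

Two levels also show the limits of this result.

- It fails for real wave functions, since at $\beta=0$ the variable $n_3$ then has density proportional to $(1-z^2)^{-1/2}$.
- It fails for general pairs of observables, since at $\beta=0$ the pair $(n_1,n_3)$ has density proportional to $(1-n_1^2-n_3^2)^{-1/2}$.
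- It fails for the GAP ensemble of [20]. For two levels and density matrix $\varrho$ this has density proportional to $\langle\varrho^{-1}\rangle^{-3}$, which makes the density of $\langle\varrho^{-1}\rangle$ strictly log-convex unless $\varrho$ is scalar.

## Infinitely many levels

Let $H$ have eigenvalues $E_0\le E_1\le\dots$ and orthonormal eigenvectors $\varphi_k$. Assume that $G=(H+s)^{-1}$ is trace class, where $s>-E_0$. Let $\gamma$ be the centered circular Gaussian measure with covariance $G/\beta$. As in [8, 9], the SG measure is $\gamma$ conditioned on $\|\psi\|=1$. We need an explicit form of this conditioning.

Write $\psi=c_0\varphi_0+v$ with $v\perp\varphi_0$. Under $\gamma$, the variable $|c_0|^2$ is exponential with rate $\epsilon=\beta(E_0+s)$, the phase $\vartheta$ of $c_0$ is uniform, and these are independent of each other and of $v$. For bounded $F$ and $\eta$ it follows that

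$$
\int\eta(\|\psi\|^2)F\,d\gamma=\int_0^\infty\eta(t)\,J_t(F)\,dt ,
$$

where

$$
J_t(F)=\epsilon\,\mathbb E\left[F\Big(\sqrt{t-\|v\|^2}\,e^{\mathrm i\vartheta}\varphi_0+v\Big)\,e^{-\epsilon(t-\|v\|^2)}\,\mathbf 1_{\|v\|^2<t}\right]. \tag{9}
$$

If $F$ is continuous in $c_0$ for almost every $v$, then $J_t(F)$ is continuous in $t$, because $\|v\|^2$ has no atoms. Also $J_1(1)>0$, because Gaussian balls have positive measure. We define

$$
\int F\,d\mu=J_1(F)/J_1(1).
$$

By continuity in $t$, this does not depend on the choice of $\varphi_0$ when $E_0$ is degenerate. It does not depend on $s$ either, since changing $s$ multiplies $\gamma$ by a function of $\|\psi\|$.

If $v$ is truncated to the levels $k\le N$, the same formula gives exactly the measure (1) of the truncated system. By dominated convergence these measures converge weakly to $\mu$. Log-concavity passes to the limit, and (I) is proved.

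We turn to $H=\mathbf p^2/2m+V(\mathbf q)$ on $L^2(\mathbb R)$. A typical $\psi$ is rough, so the two expectations must be defined as limits. We use the bounded observables

$$
\mathbf q_j=\mathbf q\,\mathbf 1_{|\mathbf q|\le j},\qquad \mathbf p_j=j\sin(\mathbf p/j),
$$

and we assume:

**(a)** $V$ is continuous, and $V(x)\ge c|x|^{2+\varepsilon}-c'$ for some $c,c',\varepsilon>0$;

**(b)** $\operatorname{tr}(\mathbf q_jG)$ has a finite limit as $j\to\infty$.

By the min-max principle and Weyl's law, (a) implies that $E_k$ grows at least as fast as $k^{(4+2\varepsilon)/(4+\varepsilon)}$. Thus $G$ is trace class. Condition (b) holds for every even $V$, since the traces then vanish. We show below that it survives the addition of a linear term. The analogous traces for $\mathbf p_j$ always vanish, because the eigenfunctions can be taken real.

Let $A$ be $\mathbf q$ or $\mathbf p$. By (a) the operator $AG^{1/2}$ is bounded, so $T=G^{1/2}AG^{1/2}$ is Hilbert–Schmidt. For $T_j=G^{1/2}A_jG^{1/2}$,

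$$
\|T_j-T\|_{\rm HS}^2=\sum_k\frac{\|G^{1/2}(A_j-A)\varphi_k\|^2}{E_k+s}\longrightarrow0 ,
$$

because the numerators tend to zero and are bounded by $4\|AG^{1/2}\|^2$. Under $\gamma$ the variable $\beta\langle A_j-A_l\rangle$ has mean $\operatorname{tr}(T_j-T_l)$ and variance $\|T_j-T_l\|_{\rm HS}^2$. Hence $\langle A_j\rangle$ converges in $L^2(\gamma)$ to

$$
\langle A\rangle=|c_0|^2\langle\varphi_0,A\varphi_0\rangle+2\operatorname{Re}\big(\bar c_0\langle A\varphi_0,v\rangle\big)+Y_A(v), \tag{10}
$$

where $Y_A(v)=\lim_j\langle v,A_jv\rangle$. This expression is continuous in $c_0$.

By (9), the law of $v$ under $\mu$ has a bounded density with respect to its law under $\gamma$. The convergence therefore holds also in $\mu$-probability, and by (I) the law of $\langle\mathbf q\rangle$ is log-concave. It is not a point mass, because the middle term of (10) depends on $\vartheta$. Its density is thus

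$$
P_\beta(q)=e^{-\beta V_\beta(q)},\qquad V_\beta\ \text{convex}. \tag{11}
$$

To treat the momentum we need to know how $\gamma$ changes with the Hamiltonian. Let $W$ be a real linear combination of $\mathbf q$, $\mathbf p$ and $1$, with $H+W+s>0$. Let $t_i>-1$ be the eigenvalues of the Hilbert–Schmidt operator $G^{1/2}WG^{1/2}$. Write $\psi=\beta^{-1/2}G^{1/2}\zeta$, and let $\zeta_i$ be the components of the white noise $\zeta$ in the corresponding eigenbasis. Then

$$
\beta\langle W\rangle=\tau+\sum_it_i(|\zeta_i|^2-1),\qquad \tau=\lim_j\operatorname{tr}(W_jG).
$$

The Gaussian measure $\gamma_W$ associated with $H+W$ gives $\zeta_i$ the variance $(1+t_i)^{-1}$. Since $\sum t_i^2<\infty$, Kakutani's theorem on product measures [21] shows that $\gamma_W$ is equivalent to $\gamma$, with

$$
d\gamma_W=D(W)\,e^{-\beta\langle W\rangle}\,d\gamma,\qquad D(W)=e^{\tau}\prod_i(1+t_i)e^{-t_i}. \tag{12}
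$$

The constant $D(W)$ does not depend on $\beta$.

Under (a) the centered variables $\langle\mathbf q_j\rangle-\beta^{-1}\operatorname{tr}(\mathbf q_jG)$ always converge. Condition (b) is therefore equivalent to the convergence of $\langle\mathbf q_j\rangle$ in $\gamma$-probability. By (12), it is unaffected by a change of $s$ or by the addition of $\lambda x$ to $V$.

Now consider the boost $U_k\psi=e^{\mathrm ikx}\psi$. It transforms $H$ into $H-k\mathbf p/m+k^2/2m$. By (12), the image of $\gamma$ under $U_k$ has density

$$
R_k(\psi)=D_k\exp\left\{\frac\beta m\Big(k\langle\mathbf p\rangle-\frac{k^2}2\|\psi\|^2\Big)\right\} \tag{13}
$$

for some constant $D_k>0$. We claim that $D_k=1$. Indeed $\langle\mathbf p_j\rangle=j\operatorname{Im}\langle e^{\mathrm i\mathbf p/j}\rangle$, and the boost multiplies $\langle e^{\mathrm i\mathbf p/j}\rangle$ by $e^{\mathrm ik/j}$. In the limit, therefore, it changes $\langle\mathbf p\rangle$ into $\langle\mathbf p\rangle+k\|\psi\|^2$. The identity $R_k(U_k\psi)R_{-k}(\psi)=1$ then gives $D_kD_{-k}=1$. Complex conjugation preserves $\gamma$ and reverses $\langle\mathbf p\rangle$, so $D_k=D_{-k}$. This proves the claim.

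Any bounded function $F$ of the modulus $|\psi(\cdot)|$ is invariant under boosts, so $\int FR_k\,d\gamma=\int F\,d\gamma$ for all $k$. By (13) this means that, conditionally on $|\psi(\cdot)|$, the variable $\langle\mathbf p\rangle$ is Gaussian with mean zero and variance $m\|\psi\|^2/\beta$. In particular, for bounded continuous $u$ and real $\xi$,

$$
J_t\big(u(\langle\mathbf q\rangle)\,e^{\mathrm i\xi\langle\mathbf p\rangle}\big)=e^{-mt\xi^2/2\beta}\,J_t\big(u(\langle\mathbf q\rangle)\big) \tag{14}
$$

for almost every $t$. Both sides are continuous in $t$, so (14) holds at $t=1$. In the SG ensemble $\langle\mathbf p\rangle$ is thus exactly Maxwellian and independent of $\langle\mathbf q\rangle$. Together with (11), this proves (II).

Condition (a) excludes the harmonic oscillator, whose resolvent is not trace class. Even in such cases (I) applies to every finite truncation. Any limit law of an expectation is therefore log-concave, however the cutoff is removed.

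## Low temperature limit

We first relate $P_\beta$ to the system in an external field. Fix $\lambda$ and take $s$ large enough for both $H$ and $H+\lambda\mathbf q$. Denote by $J_t^\lambda$ and $P_{\beta,\lambda}$ the objects (9) and (11) for $H+\lambda\mathbf q$. For continuous $u$ with compact support, (12) gives

$$
J_t^\lambda\big(u(\langle\mathbf q\rangle)\big)=D(\lambda\mathbf q)\,J_t\big(u(\langle\mathbf q\rangle)\,e^{-\beta\lambda\langle\mathbf q\rangle}\big).
$$

This holds for almost every $t$, and hence for $t=1$ by continuity. Therefore

$$
P_\beta(q)=P_{\beta,\lambda}(q)\,e^{-\beta[\mathcal F_\beta(\lambda)-\lambda q]}, \tag{15}
$$

where the free energy $\mathcal F_\beta$ is given by

$$
e^{-\beta\mathcal F_\beta(\lambda)}=\int e^{-\beta\lambda q}P_\beta(q)\,dq=\frac{J_1^\lambda(1)}{D(\lambda\mathbf q)\,J_1(1)} . \tag{16}
$$

Log-concavity already yields a form of (2) valid at all temperatures. Fradelizi [22] proved that the value of a log-concave density at its mean, multiplied by its standard deviation, lies between $1/\sqrt{12}$ and $1/\sqrt2$. Let $q=\mathcal F_\beta'(\lambda)$ and $\sigma_\lambda$ be the mean and the standard deviation of $P_{\beta,\lambda}$. Then (15) gives

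$$
\frac1{\sqrt{12}}\ \le\ \sigma_\lambda\,P_\beta(q)\,e^{\beta[\mathcal F_\beta(\lambda)-\lambda q]}\ \le\ \frac1{\sqrt2}. \tag{17}
$$

The Legendre formula is thus correct up to a universal factor, once the ground state energy is replaced by the free energy and the width $\sigma_\lambda$ is included. By (I), the same bounds hold for any bounded observable with a nondegenerate law.

We now let $\beta\to\infty$. Write $E_k(\lambda)$ and $\varphi_k^\lambda$ for the eigenvalues and eigenfunctions of $H+\lambda\mathbf q$. The eigenvalues are simple, and perturbation theory gives

$$
E_0'(\lambda)=\langle\varphi_0^\lambda,\mathbf q\varphi_0^\lambda\rangle,\qquad \chi(\lambda):=-E_0''(\lambda)=2\sum_{k\ge1}\frac{|\langle\varphi_k^\lambda,\mathbf q\varphi_0^\lambda\rangle|^2}{E_k(\lambda)-E_0(\lambda)}>0 .
$$

Trial states with arbitrary mean position show that $E_0(\lambda)-\lambda q\to-\infty$ as $|\lambda|\to\infty$. The maximum in (2) is therefore attained at a unique $\lambda$, which satisfies $E_0'(\lambda)=q$. We fix this value.

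In formula (9) for $H+\lambda\mathbf q$, the factor $e^{\epsilon\|v\|^2}$ changes the variances of the components of $v$. It turns $v$ into $y/\sqrt\beta$, where $y$ is a circular Gaussian vector with variances $[E_k(\lambda)-E_0(\lambda)]^{-1}$, $k\ge1$. The law of $y$ does not depend on $\beta$. Explicitly,

$$
J_1^\lambda(1)=\beta\,[E_0(\lambda)+s]\,e^{-\beta[E_0(\lambda)+s]}\prod_{k\ge1}\frac{E_k(\lambda)+s}{E_k(\lambda)-E_0(\lambda)}\;\mathbb P(\|y\|^2<\beta).
$$

The last probability tends to one. From (16) we obtain

$$
e^{-\beta\mathcal F_\beta(\lambda)}=\frac{B(\lambda)}{B(0)}\,e^{-\beta[E_0(\lambda)-E_0(0)]}\,(1+o(1)), \tag{18}
$$

where

$$
B(\lambda)=\frac{E_0(\lambda)+s}{D(\lambda\mathbf q)}\prod_{k\ge1}\frac{E_k(\lambda)+s}{E_k(\lambda)-E_0(\lambda)} . \tag{19}
$$

The ratio $B(\lambda)/B(0)$ does not depend on $s$, because the left side of (18) does not.

In the same representation the SG measure of $H+\lambda\mathbf q$ is obtained by conditioning on $\|y\|^2<\beta$, and (10) becomes

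$$
\sqrt\beta\,(\langle\mathbf q\rangle-q)=2\sqrt{1-\|y\|^2/\beta}\;\operatorname{Re}\big(e^{-\mathrm i\vartheta}\langle\mathbf q\varphi_0^\lambda,y\rangle\big)+\frac{Y_{\mathbf q}(y)-q\|y\|^2}{\sqrt\beta}. \tag{20}
$$

The right side converges in law to a centered Gaussian with variance $\chi(\lambda)$.

Convergence in law does not in general control a density at a point. However, log-concave densities that converge in law to a continuous density converge to it uniformly [23, Proposition 2]. By (II), then,

$$
P_{\beta,\lambda}(q)=\sqrt{\frac{\beta}{2\pi\chi(\lambda)}}\,(1+o(1)).
$$

Inserting this and (18) into (15), we arrive at (4) with

$$
C(q)=\frac{1}{\sqrt{2\pi\chi(\lambda)}}\,\frac{B(\lambda)}{B(0)},\qquad E_0'(\lambda)=q . \tag{21}
$$

This proves (III), and with it the formula (2).

## Double well systems

The potential

$$
V(x)=W_0(x^2-x_0^2)^2+\lambda x,\qquad W_0>0,
$$

satisfies (a) and (b). Its exact effective potential $V_\beta$ is therefore convex for every mass, barrier height, bias and temperature. Neither the semiclassical limit nor a two-state approximation is needed.

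For $\lambda=0$ we can compare with the two-state model used in [5]. Put $d=|\langle\varphi_0,\mathbf q\varphi_1\rangle|$ and $\theta=\beta(E_1-E_0)/2$. By (5), the exact density in that model is proportional to

$$
I_0\Big(\theta\sqrt{1-q^2/d^2}\Big),\qquad |q|\le d .
$$

For $\theta\gg1$ its logarithm reproduces the square root potential of [5]. For $\theta\to0$ it becomes flat, with dispersion $d/\sqrt3$.

The flat law is in fact extremal among all symmetric systems. Let $H$ be as in (I), and suppose that a unitary symmetry of $H$ reverses the sign of an observable $A$ with $\|A\|\le1$. The law of $\langle A\rangle$ is then even and log-concave on $[-1,1]$. Either it is concentrated at zero, or its density is nonincreasing on $[0,1]$. In both cases $|\langle A\rangle|$ is stochastically smaller than a uniform variable on $[0,1]$, so that

$$
\mu\big(|\langle A\rangle|\ge1-\eta\big)\le\eta\quad(0<\eta<1),\qquad \operatorname{Var}\langle A\rangle\le\frac13 . \tag{22}
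$$

Both bounds are attained by two degenerate levels.

Taking $A=\operatorname{sign}(\mathbf q)$, we see that in a symmetric double well the probability of finding at least a fraction $1-\eta/2$ of $|\psi|^2$ on one side never exceeds $\eta$. The same bounds apply to the normalized total dipole of any finite number of two-state pyramidal molecules, with any interaction invariant under simultaneous inversion. The SG ensemble therefore never produces two separate peaks at the chiral configurations. An observed distribution of the dipole expectation with two such peaks would rule out (1) at any temperature.
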